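\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\alg}{\textsf{ALG}}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}

\title{\textsc{An Asymptotically Optimal Algorithm for\\ Online Unit Clustering in Higher Dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online \textsc{Unit Clustering}, points of $\RR^d$ arrive one at a time, and each must be
assigned irrevocably to a cluster of $L_\infty$-diameter at most one. The aim is to use few
clusters. Dumitrescu and T\'oth proved that the competitive ratio is $\Omega(d)$, and the best
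known algorithm has ratio $\frac56\cdot 2^d$.

We show that the optimal competitive ratio is $(1+o(1))\,2^{d-1}$, for deterministic and
randomized algorithms alike. The main result is a deterministic algorithm with ratio
$(1+O(d^{-1/2}\log^{18}d))\,2^{d-1}$. It is matched by a lower bound of $2^{d-1}$ that holds for
randomized algorithms against an oblivious adversary.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider two ways of grouping a finite set of points in $\RR^d$ under the $L_\infty$ norm.

\begin{problem}
\textsc{Unit Covering}. Cover the points with as few axis-aligned unit cubes as possible.
\end{problem}

\begin{problem}
\textsc{Unit Clustering}. Partition the points into as few clusters of diameter at most one as
possible.
\end{problem}

A set has diameter at most one exactly when it fits in a unit cube, so the offline problems have
the same optimum, denoted by $\opt$. Online, the points arrive one by one and each is assigned at
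once and for good. A covering algorithm fixes the position of a cube when it opens it. A clustering
algorithm only has to keep each diameter at most one. The \emph{competitive ratio} of an algorithm
is the supremum of $\alg/\opt$ over all inputs, where $\alg$ is its cost. For a randomized
algorithm we use the expected cost, and the input is fixed in advance (the adversary is
\emph{oblivious}).

\paragraph{Related previous work.}
Online \textsc{Unit Covering} goes back to Charikar et al.~\cite{CCFM04}, and online
\textsc{Unit Clustering} to Chan and Zarrabi-Zadeh~\cite{CZ09}. \texttt{Algorithm Grid}, which
opens one cluster for every nonempty cell of the integer grid, is $2^d$-competitive for both
problems. On the line, the deterministic ratio for \textsc{Unit Clustering} lies between
$13/8$~\cite{KK15} and $5/3$~\cite{EL13}. The lifting method of~\cite{CZ09} turns the latter bound
into $\frac56\cdot2^d$ in $\RR^d$.

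Epstein and van Stee~\cite{ES10} asked whether the ratio must grow with $d$. Dumitrescu and
T\'oth~\cite{DT22} showed that it must, by proving a lower bound of $\Omega(d)$ for randomized
algorithms. They also showed that the deterministic ratio for \textsc{Unit Covering} is exactly
$2^d$, and asked whether \textsc{Unit Clustering} has an exponential lower bound or an upper bound
of $o(2^d)$. Table~\ref{tab} compares the earlier bounds with ours; see~\cite{NG23} for a
summary that includes low dimensions.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
 & Lower bound (randomized) & Upper bound (deterministic)\\ \hline\hline
Earlier work & $\Omega(d)$~\cite{DT22} & $\frac53\cdot2^{d-1}$~\cite{CZ09,EL13}\\ \hline
This paper & $2^{d-1}$ & $(1+o(1))\,2^{d-1}$\\ \hline
\end{tabular}
\caption{The competitive ratio of online \textsc{Unit Clustering} in $\RR^d$ for large $d$.}
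\label{tab}
\end{table}

\paragraph{Notation and terminology.}
The \emph{cell} $u\in\ZZ^d$ is the set $u+[0,1)^d$. A point $p$ has cell $u=\lfloor p\rfloor$ and
\emph{offset} $y=p-u$. The \emph{block} $v\in\ZZ^d$ consists of the $2^d$ cells in $v+\{0,1\}^d$.
A unit cube is written $C=v+z+[0,1]^d$, where $v=v(C)\in\ZZ^d$ is its block and
$z=z(C)\in[0,1)^d$ is its offset. A point $p$ lies in $C$ if and only if, for every $j$,
\begin{equation}\label{eq:in}
(u_j=v_j \text{ and } y_j\ge z_j)\quad\text{or}\quad(u_j=v_j+1 \text{ and } y_j\le z_j).
\end{equation}
For blocks we put $\dist(v,w)=\|v-w\|_1$. If $v$ and $w$ share a cell, this is the number of
coordinates in which they differ. At most $(2d+1)^s$ blocks lie within distance $s$ of a given
block. We write $f\lesssim f'$ if $f\le d^{c}f'$ for an absolute constant $c$ and all large $d$.

\paragraph{Contributions.}
\begin{enumerate}[(i)]
\item We give a deterministic algorithm for online \textsc{Unit Clustering} with competitive
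ratio $(1+o(1))\,2^{d-1}$ (Theorem~\ref{thm:upper}, Sections~\ref{sec:alg}
and~\ref{sec:analysis}). This is the main result.
\item No algorithm, even a randomized one, has ratio below $2^{d-1}$ (Theorem~\ref{thm:lower},
Section~\ref{sec:lower}). Hence the algorithm is optimal up to a factor $1+o(1)$.
\end{enumerate}
Together with the bound for \textsc{Unit Covering} in~\cite{DT22}, this shows that the freedom to
move clusters is asymptotically worth a factor of exactly $2$ to a deterministic algorithm.

\paragraph{Broader perspective.}
The lower bound combines the perturbed lattices of~\cite{DT22} with an idea of Halld\'orsson and
Szegedy~\cite{HS94} for online coloring: the adversary chooses the optimal color of a vertex only
after the algorithm has moved. Sequences of shrinking offsets appear in~\cite{DT22,NG23}.
The algorithm borrows the weights and the rounding potential of Alon et al.~\cite{AAA09} for online
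\textsc{Set Cover}, and promotions and demotions in the style of Littlestone's
Winnow~\cite{Li88}. In both cases our updates are delayed. We also use $d+1$ diagonally shifted
grids, as in~\cite{Ch98}, and the syndrome of the Hamming code. Lemma~\ref{lem:fragile} is a
variant of the fact that DNF formulas of small width have small average sensitivity~\cite{Bo97}.
The proofs are self-contained.

\section{Lower bound for online \textsc{Unit Clustering}}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $d\ge1$, every deterministic or randomized online algorithm for
\textsc{Unit Clustering} in $\RR^d$ under the $L_\infty$ norm has competitive ratio at least
$2^{d-1}$.
\end{theorem}

\begin{proof}
Let $K$ be a large even integer. Call the elements of $\{1,\dots,K\}^d$ \emph{sites}, and let
$u_1,\dots,u_n$ be a list in which every site occurs $K$ times. For a site $u$, let
$s(u)\in\{-1,1\}^d$ have entry $1$ where $u$ is even and $-1$ where $u$ is odd. Let
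$\xi_1,\dots,\xi_n$ be independent uniform signs. The input is $p_1,\dots,p_n$, where
\[
p_t=u_t+z_t,\qquad z_1=0,\qquad z_{t+1}=z_t-3^{-t}\xi_t\,s(u_t).
\]
The points $p_1,\dots,p_t$ do not depend on $\xi_t$. For $t<t'\le n+1$, the $j$-th coordinate of
$z_t-z_{t'}$ has sign $\xi_ts_j(u_t)$ and absolute value in $(0,1/2)$.

\paragraph{Optimal solution.}
Let $V_t=u_t+\prod_j\{0,\xi_ts_j(u_t)\}$. This set has the form $v+\{0,1\}^d$, where all
coordinates of $v$ are even if $\xi_t=1$, and all are odd if $\xi_t=-1$. The point $p_t$ lies in
the unit cube $z_{n+1}+\operatorname{conv}V_t$. Hence $\opt\le2(K/2+1)^d$.

\paragraph{Cost of the algorithm.}
If $t<t'$ and $\|p_t-p_{t'}\|_\infty\le1$, then $u_{t'}\in V_t$, by the description of
$z_t-z_{t'}$. Two sets $V_t$ with opposite signs share at most one site. So when a cluster first
contains points of both signs, it becomes \emph{locked} at the site of its last point, and from
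then on it can accept points of that site only.

A point that joins a nonempty unlocked cluster locks it with conditional probability $1/2$.
The expected number of such points is therefore at most $2\EE[\alg]$, and a further $\alg$ points
open new clusters. If no cluster is ever locked at a site, then all $K$ points of that site are of
these two kinds. At most $\alg$ sites have a locked cluster, so
$K^d\le\EE[\alg]+3\EE[\alg]/K$. Thus for some fixed choice of signs the expected cost is at least
$K^d/(1+3/K)$. Let $K\to\infty$.
\end{proof}

\section{Upper bound for online \textsc{Unit Clustering}}\label{sec:alg}

\begin{theorem}\label{thm:upper}
There is a deterministic online algorithm for \textsc{Unit Clustering} in $\RR^d$ under the
$L_\infty$ norm with competitive ratio at most
$\bigl(1+O(d^{-1/2}\log^{18}d)\bigr)\,2^{d-1}$.
\end{theorem}

For bounded $d$, \texttt{Algorithm Grid} suffices, so we assume that $d$ is large. For the
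analysis, fix an optimal cover by unit cubes, and assign each input point $p$ to an optimal cube
$A(p)$ that contains it. Let $m(u)$ be the number of optimal cubes whose block contains the cell
$u$. Then $\sum_um(u)=2^d\opt$. A cell is \emph{clean} if $m(u)=1$.

\paragraph{Outline.}
At most $2^{d-1}\opt$ cells have $m(u)\ge2$. The algorithm tries to give private clusters to these
cells only, and to serve the clean cells at average cost $o(1)$. It has three parts.
\begin{itemize}\itemsep0pt
\item \emph{Templates} are families of fixed cubes. They cover the points that lie well inside an
optimal cube. The other points are close to corners of optimal cubes, and this makes them rigid:
if many of them fit in one unit cube, then that cube usually has nearly the same block as their
optimal cubes.
\item \emph{Block weights} use this information to learn the optimal blocks approximately. They
predict which cells are met by two distant blocks.
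\item \emph{Groups} of cells share one cluster. They serve the remaining points, and they detect
cells that are met by two nearby blocks.
\end{itemize}

\paragraph{Parameters.}
Let $\ell=\lceil\log_2d\rceil$ and $D=2^{\ell^2}$, so that $D$ exceeds every polynomial in $d$. Put
\begin{gather*}
h=10\ell^2,\quad g=\ell^4,\quad\rho=2\ell^4,\quad\kappa=4\rho+1,\quad r=\ell^6,\quad
R=\lceil\sqrt d\,\rceil,\quad\eps=1/d,\\
N_1=2^d/D^8,\quad N_2=2^d/D^5,\quad N_3=2^d/D^2,\quad\eta=D/2^d,\quad\eta'=D^2/2^d.
\end{gather*}

\paragraph{Regions.}
For $i=0,\dots,d$, partition the cells into boxes of side $2d+2$, shifted by $(2i,\dots,2i)$. A
cell $u$ lies in the boundary layer of its box in the $i$-th partition exactly when some $u_j$ is
congruent to $2i-1$ or $2i$ modulo $2d+2$. Each coordinate rules out one value of $i$. Assign $u$
to its box in the first partition that is not ruled out. The cells assigned to one box form a
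\emph{region}. A block meets at most one region from each partition, hence at most $d+1$ regions.

We run a separate copy of the algorithm in each region. Fix a region $U$ that receives a point,
and let $k$ be the number of optimal cubes whose block meets $U$. These cubes could be replaced by
$(2d+4)^d$ closed cells, so $k\le(2d+4)^d$. In particular $\log k\lesssim1$.

\paragraph{Steps and marks.}
The algorithm \emph{registers} some of the points. It does so in \emph{steps} $0,1,2,\dots$, each
of which registers between $1$ and $N_1$ previously unregistered points. The \emph{time} is the
number of completed steps. Let $2^{s^*}$ be the least power of two above $2D(2d+2)^d$; then
$s^*\lesssim1$. By Lemma~\ref{lem:book} below, the time stays below $2^{s^*}$. A \emph{dyadic
interval} is a set $\{\tau,\dots,\tau+2^s-1\}\subseteq\{0,\dots,2^{s^*}-1\}$ with $2^s\mid\tau$,
and $\tau$ is its \emph{start}.

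The \emph{$\tau$-marks} in coordinate $j$ are $0$, $1$, and the $j$-th offsets of the points
registered before step $\tau$. A \emph{$\tau$-gap} is an open interval between consecutive
$\tau$-marks.

\paragraph{Templates.}
A \emph{template} is a triple $T=(v,z^-,z^+)$, where $v$ is a block and
$0\le z_j^-\le z_j^+\le1$ for all $j$. Let $p$ be a point with offset $y$ whose cell $u$ is in
block $v$. Coordinate $j$ of $p$ is
\begin{itemize}\itemsep0pt
\item \emph{tight} if $z_j^-<y_j<z_j^+$;
\item \emph{loose} if $u_j=v_j$ and $y_j\ge z_j^+$, or if $u_j=v_j+1$ and $y_j\le z_j^-$;
\item \emph{outer} otherwise.
\end{itemize}
The point is \emph{easy} for $T$ if it has $a$ loose and $b$ outer coordinates with
$a-\ell b\ge h$.

For a unit cube $C$, let $T(C,\tau)$ be the template with block $v(C)$ in which $z_j^-$ is the
largest $\tau$-mark $\le z_j(C)$ and $z_j^+$ is the smallest $\tau$-mark $\ge z_j(C)$.
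By~\eqref{eq:in}, a point of $C$ has no outer coordinate for $T(C,\tau)$. Its coordinate $j$ is
tight exactly when $y_j$ and $z_j(C)$ lie in one $\tau$-gap. So if the point is not easy, all but
fewer than $h$ of its coordinates are tight.

\begin{lemma}\label{lem:template}
The points that are easy for a template can be covered by $O(d\,2^{d-h})$ unit cubes.
\end{lemma}

\begin{proof}
Choose the sides of a cube independently. In coordinate $j$, take each of $v_j+z_j^-+[0,1]$ and
$v_j+z_j^++[0,1]$ with probability $(1-1/d)/2$, and each of $[v_j,v_j+1]$ and $[v_j+1,v_j+2]$ with
probability $1/(2d)$. A loose coordinate is covered by both of the first two intervals. A tight
coordinate is covered by one of them, and an outer coordinate by one of the last two; in each case
$u_j$ determines which. Classify the easy points by their cell and by the status of each
coordinate. There are at most $6^d$ classes, and a whole class is covered with probability at least
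\[
(1-1/d)^d\,2^{-(d-a-b)}(2d)^{-b}\ge2^{h-d}/4 .
\]
So $O(d\,2^{d-h})$ independent cubes cover all classes with positive probability.
\end{proof}

To \emph{buy} a template means to set aside one cluster for each of these cubes.

\paragraph{Learning templates.}
Let $I$ be a dyadic interval with start $\tau$. Let $\T_I$ be the set of templates whose block
meets $U$ and whose entries $z_j^\pm$ are $\tau$-marks; note that $\log|\T_I|\lesssim1$. At time
$\tau$, every $T\in\T_I$ gets weight $\omega_I(T)=1/(2|\T_I|)$. Let $W_I(p)$ be the total weight of
the templates in $\T_I$ for which $p$ is easy. We maintain the following invariant:
\begin{equation}\label{eq:inv}
\text{every point $p$ of the region with $W_I(p)\ge1$ is easy for some bought template.}
\end{equation}

The interval $I$ has a queue. A point whose arrival time is in $I$ enters this queue if and when it
is registered. Whenever the queue holds at least $N_1$ points, we remove $N_1$ of them and perform
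a \emph{round}. In the round, $\omega_I(T)$ increases by
\[
\delta(T)=\frac1{N_1}\sum_p\omega_I^p(T),
\]
where $p$ runs over the removed points that are easy for $T$, and $\omega_I^p$ denotes the weights
\emph{at the arrival of $p$}. A point that is easy for a bought template at its arrival will never
be registered. So~\eqref{eq:inv} gives $\sum_T\delta(T)\le1$.

We restore~\eqref{eq:inv} with the potential of~\cite{AAA09}. Classify the points of the region by
their cell and by the position of their offsets relative to the $\tau$-marks. Let $n_I$ be the
number of classes and $\Lambda=\lceil2\ln n_I\rceil+1\lesssim1$. Let
$\Psi=\sum_e\exp(\Lambda W_I(e))$, summed over the classes $e$ that are not easy for any template
bought in a round of $I$. Initially $\Psi\le n_I\exp(\Lambda/2)<\exp(\Lambda)$. Suppose that in a
round we made $\Lambda$ independent draws, each giving $T$ with probability $\delta(T)$ and nothing
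with the remaining probability. A class whose weight grows by $\theta$ would be missed with
probability at most $\exp(-\Lambda\theta)$, so $\Psi$ would not increase in expectation. Hence
there are at most $\Lambda$ templates whose purchase keeps $\Psi$ from increasing, and we buy them.
Then $\Psi<\exp(\Lambda)$ throughout, which implies~\eqref{eq:inv}.

\paragraph{Block weights.}
Every block $w$ that meets $U$ has a weight $x_w$. Initially the weights are equal and sum to
$1/2$. Let $x(u)$ be the total weight of the blocks containing the cell $u$. Let $x(u,v,s)$ be the
total weight of those among them that are within distance $s$ of $v$. We write $x^p$ for the
weights at the arrival of $p$.

Every step ends as follows, after its rounds. While some unit cube $Q$ contains $N_2$ registered
points that have no label, give $N_2$ of them the \emph{label} $v=v(Q)$. These points form a
\emph{batch}. Process the points $q$ of the batch one by one. If $q$ has cell $u$ and
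$x^q(u,v,\rho)\le1-\eps$, perform a \emph{promotion}:
\[
x_w\leftarrow x_w+\eta'\min(x_w,x_w^q)\qquad
\text{for all blocks $w$ containing $u$ with $\dist(w,v)\le\rho$.}
\]

\paragraph{Groups.}
Let $\alpha$ be the largest power of two with $\alpha(1+\kappa r)\le d$. Reserve $\alpha$
\emph{address} coordinates, indexed by the elements of $\Gamma=\mathbb F_2^{\log_2\alpha}$. Among
the other coordinates, choose disjoint $r$-element sets $J_{\sigma,i}$ for $\sigma\in\Gamma$ and
$1\le i\le\kappa$. Let $\sigma(u)\in\Gamma$ be the sum of the indices of the address coordinates in
which $u$ is odd. The \emph{$i$-slice} through $u$ consists of the cells that agree with $u$
outside $J_{\sigma(u),i}$. For each $i$, the $i$-slices partition $\ZZ^d$. If block $v$ contains
$u$, let $F_i(v,u)$ be the set of the $2^r$ cells of $v$ in this slice.

A cell $u$ may acquire an \emph{anchor} $\lambda(u)$, which is a block containing $u$, and a
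\emph{level} $i$, initially $1$. To \emph{advance} $u$ is to increase its level by one. While its
level is $i\le\kappa$, the cell belongs to the \emph{group}
$(\lambda(u),i,F_i(\lambda(u),u))$. A group has a \emph{current cluster}, initially empty, and a
\emph{debt}, initially $0$.

The \emph{extreme} points of a current cluster are, for each of the $r$ directions of its slice,
the earliest point with the smallest coordinate and the earliest point with the largest coordinate.
If a point from a cell of the group does not fit in the cluster, it is at distance more than $1$
from an extreme point. An unregistered extreme point of a current cluster is called \emph{waiting}.

\medskip
We can now state the algorithm. To \emph{close} a cell means to open a private cluster for it and
put the new point there. Registering a point for a second time has no effect.

\begin{quote}
\texttt{Algorithm Selective Grid.} Let $p$ be a new point and $u$ its cell.
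\begin{enumerate}\itemsep0pt
\item If $u$ is closed, put $p$ in its private cluster and stop.
\item If $p$ is easy for a bought template, put $p$ in the cluster of one of its cubes containing
$p$, and stop.
\item If $x^p(u)\ge2-2\eps$, multiply the weight of every block containing $u$ by $1-\eta$, close
$u$, and stop.
\item If $u$ has no anchor, let $\lambda(u)$ be a block containing $u$ that maximizes
$x^p(u,\lambda,2\rho)$, and register $p$.
\item If $x^p(u,\lambda(u),6\rho)\le1-\eps$, or if $u$ contains at least $D$ registered points,
register $p$, close $u$, and stop.
\item Until $p$ is placed, apply the first rule that is applicable.
\begin{enumerate}
\item If the level of $u$ exceeds $\kappa$, close $u$.
\item If the group of $u$ has positive debt, decrease the debt by one and advance $u$.
\item If $p$ fits in the current cluster of the group, put it there.
\item (\emph{Collision}.) Choose an extreme point $q$ of that cluster with $\|p-q\|_\infty>1$, and
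register $p$ and $q$. Start a new, empty current cluster and set the debt to $R$. Advance $u$, and
also the cell of $q$ if it still belongs to this group.
\end{enumerate}
\item (\emph{Sweeps}.) While some unit cube $Q$ contains $N_1$ waiting points, register $N_1$ of
them in a single step $t$. Buy $T(Q,\tau)$ for the start $\tau$ of every dyadic interval
containing $t$.
\end{enumerate}
\end{quote}

All ties are broken by fixed rules, so the algorithm is deterministic. Every cluster has diameter
at most one.

\section{Analysis of \texttt{Algorithm Selective Grid}}\label{sec:analysis}

Lemmas~\ref{lem:book}--\ref{lem:line5} concern one region $U$ and its $k$ optimal cubes.

\paragraph{Registered points.}
We first bound the number of registered points and the delays in processing them.

\begin{lemma}\label{lem:book}
\begin{enumerate}[\rm(a)]\itemsep0pt
\item A cell contains at most $2r\kappa$ waiting points at any moment, and at most $2D$ registered
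points. Hence at most $2D\,2^dk$ points are registered.
\item At any moment, a unit cube contains at most $N_1$ points that have arrived, are unregistered,
and will be registered later. It contains at most $2N_2$ registered points that have not yet been
processed in a batch.
\item For each cell and each $i$, at most one collision in a group of level $i$ involves a point of
that cell.
\end{enumerate}
\end{lemma}

\begin{proof}
A point that stops being extreme never becomes extreme again. So a point that will be registered
later is either waiting or is the new point. A cell has points in at most $\kappa$ current
clusters, each with at most $2r$ extreme points. When a point of the cell passes line~5 for the
last time, the cell has fewer than $D$ registered points, and at most $2r\kappa+2$ more follow.
This proves~(a).

Before each arrival, every unit cube contains fewer than $N_1$ waiting points. After each step, it
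contains fewer than $N_2$ unlabeled registered points, and a step adds at most $N_1\le N_2$. This
proves~(b). After a collision, both cells have left the group and the old cluster is no longer
current, which proves~(c).
\end{proof}

\begin{lemma}\label{lem:easy}
The bought templates account for $\lesssim2^dk/D$ clusters. For every unit cube $C$ and every
$\tau$, the number of points of $C$ that are easy for $T(C,\tau)$ and are registered in step $\tau$
or later is $\lesssim N_1$.
\end{lemma}

\begin{proof}
A point enters at most $s^*+1$ queues. So there are $\lesssim D2^dk/N_1=D^9k$ rounds and sweeps,
and each buys $\lesssim1$ templates. Since $2^h=D^{10}$, Lemma~\ref{lem:template} gives the first
claim.

Let $T=T(C,\tau)$. At most $N_1$ of the points in question arrive before time $\tau$, by
Lemma~\ref{lem:book}(b). The times from $\tau$ on form a union of at most $s^*+1$ dyadic
intervals $I$, and $T\in\T_I$ for each of them. Fix such an $I$, and consider the points in
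question that arrive during $I$. By~\eqref{eq:inv}, each arrives while $\omega_I(T)<1$, and hence
while $\omega_I(T)$ is in one of $\lesssim1$ ranges $[2^{-i},2^{1-i})$.

Fix a range. A point that arrives while the weight is in this range adds at least $2^{-i}/N_1$ to
$\omega_I(T)$ in its round. At the last moment when the weight is in the range, fewer than $N_1$
such points have therefore been through a round. At most $2N_1$ are in the queue, and at most $N_1$
are still unregistered. So each range accounts for at most $4N_1$ points.
\end{proof}

\paragraph{Good points.}
Suppose that a gap $\gamma$ in coordinate $j$ contains the $j$-th offsets of some of the $k$
optimal cubes. Let $\mu(\gamma)$ be a median of this multiset of offsets. An optimal cube $A$ is
\emph{stable} on a dyadic interval $I$ with start $\tau$ if the following holds for every $j$ such
that $z_j(A)$ lies in a $\tau$-gap $\gamma$: no point registered during $I$ has its $j$-th offset in
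the closed interval between $z_j(A)$ and $\mu(\gamma)$.

Let $q$ be a registered point and $A=A(q)$. Let $I(q)$ be the shortest dyadic interval that
contains the step of $q$ and during which at least $N_3$ points assigned to $A$ are registered. Let
$\tau(q)$ be its start. We call $q$ \emph{good} if $I(q)$ exists, $A$ is stable on $I(q)$, $q$ is
not easy for $T(A,\tau(q))$, and $q$ is labeled in a step of $I(q)$.

A coordinate of a good point is \emph{sharp} if it is tight for $T(A,\tau(q))$. Fewer than $h$
coordinates are not sharp. Let $q$ have cell $u$ and offset $y$, let $j$ be sharp, and let $\gamma$
be the $\tau(q)$-gap containing $y_j$ and $z_j(A)$. By stability, $y_j$ lies strictly on the same
side of $z_j(A)$ and $\mu(\gamma)$. So~\eqref{eq:in} gives
\begin{equation}\label{eq:sharp}
y_j\ne\mu(\gamma),\qquad
v_j(A)=\begin{cases}u_j&\text{if }y_j>\mu(\gamma),\\ u_j-1&\text{if }y_j<\mu(\gamma).\end{cases}
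\end{equation}

\begin{lemma}\label{lem:good}
All but $\lesssim2^dk/D^2$ registered points are good.
\end{lemma}

\begin{proof}
Let $n_A$ registered points be assigned to $A$. If $n_A<N_3$, we discard them all. Otherwise $I(q)$
exists for each of them. At most $n_A/N_3$ intervals of each length occur as $I(q)$. Each of these
contains $\lesssim N_1$ points of $A$ that are easy for the corresponding template, by
Lemma~\ref{lem:easy}. Fewer than $N_2$ points of $A$ are left unlabeled at its end.

An interval occurs as $I(q)$ for fewer than $2N_3$ points assigned to $A$. Indeed, it is not a
single step, since $N_1<N_3$, and the half containing the step of $q$ has fewer than $N_3$ such
points.

Fix $j$, and count the optimal offsets in the current gap containing $z_j(A)$, with count $0$ if
$z_j(A)$ is a mark. This count never increases. If stability fails in coordinate $j$ on an
interval, the count is positive at its start and at most half as large at its end, since a new mark
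cuts $z_j(A)$ off from the median. So $A$ is unstable on at most $d(1+\log_2k)$ intervals of each
length.

In total, the number of points that are not good is
$\lesssim kN_3+(N_2/N_3)\sum_An_A\lesssim2^dk/D^2$.
\end{proof}

\paragraph{Windows.}
A \emph{window} of dimension $e$ in $\ZZ^n$ is a set of blocks $P_1\times\dots\times P_n$, where
$e$ of the sets $P_j$ are pairs of consecutive integers and the others are singletons.

\begin{lemma}\label{lem:window}
Let $X$ be a finite set of blocks in $\ZZ^n$, and let $e_0\ge1$. There is a subset $X'\subseteq X$
whose blocks contain at most $(5/6)^{e_0}2^n|X|$ cells in all, such that every window of dimension
$e\ge e_0$ contains fewer than $(9/5)^e$ blocks of $X\setminus X'$.
\end{lemma}

\begin{proof}
Start with $X'=\emptyset$. While some window of dimension $e\ge e_0$ violates the condition, move
its blocks from $X\setminus X'$ to $X'$. Such a move takes at least $(9/5)^e$ blocks, and they
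contain at most $3^e2^{n-e}=(5/6)^e(9/5)^e2^n$ cells.
\end{proof}

\paragraph{Labels.}
Call a registered point $q$ \emph{correct} if it receives a label within distance $\rho$ of
$v(A(q))$. The next lemma is the rigidity statement from the outline.

\begin{lemma}\label{lem:label}
All but $\lesssim2^dk/D^2$ registered points are correct.
\end{lemma}

\begin{proof}
Let $X$ be the set of blocks within distance $2h$ of the block of an optimal cube. Apply
Lemma~\ref{lem:window} with $e_0=g$. The blocks of $X'$ contain at most
$(5/6)^g2^dk(2d+1)^{2h}\le2^dk/D^3$ cells. Discard the registered points in these cells, and the
points that are not good. There are $\lesssim D^6k$ batches, and $D^6N_1=2^d/D^2$. So it suffices
to show that each batch contains $\lesssim N_1$ remaining points that are not correct.

Fix a batch with cube $Q$. For its good points, $I(q)$ contains the step of the batch, so it takes
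at most $s^*+1$ values. Fix one value $I$, with start $\tau$. Suppose that $z_j(Q)$ lies in a
$\tau$-gap $\gamma$ containing an optimal offset. Then put $\mu_j=\mu(\gamma)$, and let
$t_j\ge\tau$ be the first step from $\tau$ on that registers a point whose $j$-th offset is in the
closed interval between $z_j(Q)$ and $\mu_j$. If there is no such gap or no such step, put
$t_j=\infty$. Discard the at most $dN_1$ points registered in the steps $t_j$.

For a remaining point $q$ of the batch with $I(q)=I$, let $\tau'$ be the largest among $\tau$ and
those numbers $t_j+1$ that do not exceed the step of $q$. There are at most $d+1$ values of
$\tau'$. Fix one, and discard the $\lesssim N_1$ points that are easy for $T(Q,\tau')$
(Lemma~\ref{lem:easy}). Let $E=\{j:t_j<\tau'\}$ and $e=|E|$. For a remaining point $q$, with cell
$u$ and offset $y$, define a block $\beta$ containing $u$ by
\[
\beta_j=\begin{cases}
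v_j(Q)&\text{if }j\notin E,\\
u_j&\text{if }j\in E\text{ and }z_j(Q)\ge\mu_j,\\
u_j-1&\text{if }j\in E\text{ and }z_j(Q)<\mu_j.
\end{cases}
\]

We claim that $\beta_j=v_j(A(q))$ whenever $j$ is sharp and is tight for $T(Q,\tau')$. In that case
$y_j$, $z_j(Q)$ and $z_j(A(q))$ lie in one $\tau$-gap, so $\mu_j$ is defined.
\begin{itemize}\itemsep0pt
\item If $j\notin E$, then $t_j$ is later than the step of $q$. So $y_j$ is strictly on the same
side of $z_j(Q)$ and $\mu_j$, and the claim follows from~\eqref{eq:in} and~\eqref{eq:sharp}.
\item If $j\in E$, then $\mu_j$ is outside the $\tau'$-gap containing $y_j$ and $z_j(Q)$. So these
two numbers are on the same side of $\mu_j$, and the claim follows from~\eqref{eq:sharp}.
\end{itemize}
Hence $\dist(\beta,v(A(q)))\le2h$.

If $e<g$, then $\dist(v(Q),v(A(q)))\le2h+g\le\rho$, and $q$ is correct. Suppose that $e\ge g$. The
blocks $\beta$ belong to $X\setminus X'$ and lie in one window of dimension $e$, so there are fewer
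than $(9/5)^e$ of them. Each determines the coordinates of $u$ in $E$. So at most
$(9/5)^e2^{d-e}\le0.9^g2^d$ cells are involved, and they contain at most
$2D\cdot0.9^g2^d\le N_1$ registered points.
\end{proof}

\paragraph{Accuracy of the block weights.}
A point $q$ with cell $u$ is \emph{surprising} if $x^q(u,v(A(q)),2\rho)\le1-\eps$. Let $\K$ be the
set of cells closed in line~3.

\begin{lemma}\label{lem:weights}
There are $\lesssim2^dk/D$ surprising registered points. Moreover,
\[
S:=\sum_{u\in\K}\Bigl(2-2\eps-\frac{m(u)}{1-\eta}\Bigr)\lesssim2^dk/D .
\]
\end{lemma}

\begin{proof}
Call a labeled point $q$ \emph{late} if $x_w>(1+\eps/4)x_w^q$ at the moment when it is processed,
where $w=v(A(q))$. Fix an optimal cube $A$ with block $w$. The weight $x_w$ is raised at most
$2D2^d$ times, each time by a factor of at most $1+\eta'$. A late point assigned to $A$ sees at
least $\eps/(5\eta')$ of these raises between its arrival and its processing. By
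Lemma~\ref{lem:book}(b), each raise is seen in this way by at most $3N_2$ points of $A$. So $A$ has
$\lesssim D2^dN_2\eta'=2^d/D^2$ late points. With Lemma~\ref{lem:label}, the number of registered
points that are late or not correct is $\lesssim2^dk/D^2=k/\eta'$.

Consider the potential
\[
\Phi=\sum_wx_w-\sum_A\ln x_{v(A)},
\]
where $A$ runs over the $k$ optimal cubes. Initially $\Phi\lesssim k$. Since
$x-n\ln x\ge-n\ln n$ for $n\ge1$, we always have $\Phi\ge-k\ln k$. We bound its changes.
\begin{itemize}\itemsep0pt
\item Closing $u$ in line~3 changes $\Phi$ by at most $-\eta(2-2\eps)+\eta\,m(u)/(1-\eta)$.
\item Any promotion increases the first sum by at most $\eta'(1-\eps)$, and does not decrease the
second sum.
\item Call a promotion \emph{useful} if its point $q$ is correct and not late. It increases
$\ln x_{v(A(q))}$ by at least $\ln(1+\eta'/(1+\eps/4))\ge\eta'(1-\eps/2)$. So it decreases $\Phi$
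by at least $\eps\eta'/2$.
\end{itemize}
The promotions that are not useful add $\lesssim k$ in total. If there are $n$ useful promotions,
we obtain
\[
\eta S+\eps\eta'n/2\lesssim k .
\]
This gives the bound on $S$. Since $S\ge-2\cdot2^dk$, it also gives
$n\lesssim Dk/\eta'=2^dk/D$.

Finally, let $q$ be surprising and correct, with label $v$. Then
$x^q(u,v,\rho)\le x^q(u,v(A(q)),2\rho)\le1-\eps$, so $q$ causes a promotion. This promotion is
useful unless $q$ is late.
\end{proof}

\paragraph{Clean cells closed in line 5.}
A clean cell with an anchor is \emph{regular} if the point $p$ that fixed its anchor is not
surprising. That point is registered, so all but $\lesssim2^dk/D$ clean cells with anchors are
regular. Let $u$ be regular, and let $A$ be its optimal cube. Both $x^p(u,v(A),2\rho)$ and
$x^p(u,\lambda(u),2\rho)$ exceed $1-\eps$, while $x^p(u)<2-2\eps$. So the two sums share a block,
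and
\begin{equation}\label{eq:anchor}
\dist(\lambda(u),v(A))\le4\rho .
\end{equation}

\begin{lemma}\label{lem:line5}
The number of clean cells closed in line~5 is $\lesssim2^dk/D$.
\end{lemma}

\begin{proof}
It suffices to consider regular cells. If such a cell is closed because
$x^p(u,\lambda(u),6\rho)\le1-\eps$, then $p$ is surprising by~\eqref{eq:anchor}. As $p$ is
registered, Lemma~\ref{lem:weights} bounds the number of these cells.

Otherwise the cell has at least $D$ registered points. By Lemma~\ref{lem:book}(c), at least $D/2$
of them were registered in sweeps. Let $q$ be a good point in a regular cell, registered in a sweep
with cube $Q$. Call $q$ \emph{deep} if it has at least $g$ loose coordinates for $T(Q,\tau(q))$,
and \emph{shallow} otherwise.

\smallskip
\emph{Deep points.} Fix a regular cell with optimal cube $A$, and fix the length of $I(q)$. Let $q$
be a first-registered deep point of this cell with this length, and let $\tau=\tau(q)$. Its sweep
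buys $T=T(Q,\tau)$. Any other such point $q'$ has $\tau(q')\ge\tau$. So in every coordinate that is
sharp for both points, their offsets lie in the $\tau$-gap of $z_j(A)$, and the coordinate has the
same status for $T$ in both. Thus $q'$ has at least $g-2h$ loose coordinates and at most $2h$ outer
coordinates for $T$. Since $g-2h-2h\ell\ge h$, it is easy for $T$. It must therefore have arrived
before the sweep of $q$, and it was waiting at that moment. By Lemma~\ref{lem:book}(a), the cell
has at most $2r\kappa(s^*+1)\le D/4$ deep points in all.

\smallskip
\emph{Shallow points.} Identify each slice $L$ with $\ZZ^r$. A block that meets $L$ leaves an
$r$-dimensional block in it, its \emph{trace}. Let $X_L$ be the set of $r$-dimensional blocks of
$L$ within distance $h+g$ of the trace of an optimal block. Apply Lemma~\ref{lem:window} to each
$X_L$ with $n=e_0=r$, and call a cell \emph{exceptional} if it lies in a block of some $X_L'$. A
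block meets $\kappa2^{d-r}$ slices, so the number of exceptional cells is at most
\[
\kappa k2^d(2r+1)^{h+g}(5/6)^r\le2^dk/D .
\]

Fix a sweep with cube $Q$, and write $v=v(Q)$. Fix a dyadic interval $I$ that contains its step,
with start $\tau$. Put $P_j=\{v_j-1,v_j\}$ if $z_j(Q)$ lies in a $\tau$-gap $\gamma$ containing an
optimal offset and $z_j(Q)<\mu(\gamma)$. Otherwise put $P_j=\{v_j,v_j+1\}$.

Let $q$ be a shallow point of this sweep with $I(q)=I$, cell $u$ and offset $y$, and let $A=A(q)$.
Suppose that $j$ is sharp and is tight for $T(Q,\tau)$. Then $v_j(A)\in P_j$. Indeed,
$v_j(A)=v_j+1$ forces $u_j=v_j+1$, and then $\mu(\gamma)<y_j\le z_j(Q)$ by~\eqref{eq:in}
and~\eqref{eq:sharp}. Likewise, $v_j(A)=v_j-1$ forces $z_j(Q)\le y_j<\mu(\gamma)$. In the at most
$h+g$ other coordinates, replace $v_j(A)$ by $v_j$. The result is a block $\beta\in\prod_jP_j$ that
contains $u$ and is within distance $h+g$ of $v(A)$.

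Now fix one of the $\kappa2^{d-r}$ slices $L$ that meet $v$. Consider those points $q$ as above
that were waiting in a group of this slice, and whose cell is not exceptional. The trace of $\beta$
is in $X_L\setminus X_L'$ and in a fixed window of dimension $r$, so it has fewer than $(9/5)^r$
possible values. Each value allows at most $(2r+1)^{h+g}$ traces of $v(A)$. That trace contains the
clean cell $u$, so it determines $A$. By~\eqref{eq:anchor}, $A$ allows at most $(2d+1)^{4\rho}$
anchors. The anchor and the slice determine the group, which has at most $2r$ waiting points.
Summing over $I$ and $L$, the sweep registers at most
\[
2^{d-r}(9/5)^r\,2^{O(\ell^5)}=2^d\,0.9^r\,2^{O(\ell^5)}\le N_1/D^2
\]
shallow points in cells that are not exceptional. There are at most $2D2^dk/N_1$ sweeps, so there
are at most $2\cdot2^dk/D$ such points in all.

\smallskip
Every cell that remains to be counted is exceptional, or contains at least $D/4$ registered points
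that are shallow or not good. Lemma~\ref{lem:good} and the bounds above complete the proof.
\end{proof}

\paragraph{Clean cells closed in line 6.}
We now consider all regions together. Let $A$ be an optimal cube, $u$ a cell of its block, and
$1\le i\le\kappa$. Call the triple $(A,i,u)$ \emph{fragile} if both of the following hold:
\begin{itemize}\itemsep0pt
\item $u$ is in the block of an optimal cube $B\ne A$ with $\dist(v(A),v(B))\le12\rho$;
\item $F_i(v(A),u)$ is not contained in the block of any optimal cube other than $A$.
\end{itemize}

\begin{lemma}\label{lem:fragile}
There are $O(\ell^{18}/d)\,2^d\opt$ fragile triples.
\end{lemma}

\begin{proof}
Fix $A$ and $i$. Let $Y$ be the set of cells of $v(A)$ that satisfy the first condition, and fix a
witness $B(u)$ for each $u\in Y$. Choose a cell $u$ of $v(A)$ and an index $\zeta\in\Gamma$
uniformly and independently. Let $u'$ be the cell of $v(A)$ that differs from $u$ only in address
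coordinate $\zeta$. Then $u'$ is uniform, the pairs $(u,u')$ and $(u',u)$ have the same
distribution, and $\sigma(u')=\sigma(u)+\zeta$.

Condition on a cell $u\in Y$, and let $E$ be the set of at most $12\rho$ coordinates in which $v(A)$
and $v(B(u))$ differ. Address coordinate $\zeta$ is in $E$ with probability at most
$12\rho/\alpha$; if it is not, then $u'\in Y$. The set $J_{\sigma(u'),i}$ meets $E$ with
probability at most $12\rho/\alpha$. If neither event occurs, then $F_i(v(A),u')$ is contained in
the block of $B(u)$, so $(A,i,u')$ is not fragile. By symmetry,
\[
\Pr[u\notin Y,\ u'\in Y]=\Pr[u\in Y,\ u'\notin Y]\le12\rho/\alpha .
\]
Hence $(A,i,u')$ is fragile with probability at most $36\rho/\alpha$. Sum over $A$ and $i$, using
$\kappa\rho=O(\ell^8)$ and $\alpha=\Omega(d/\ell^{10})$.
\end{proof}

The values of $k$ over all regions sum to at most $(d+1)\opt$. So a quantity that is
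$\lesssim2^dk/D$ in every region sums to at most $2^d\opt/d^2$ when $d$ is large. We call such a
quantity \emph{negligible}.

\begin{lemma}\label{lem:line6}
The number of clean cells closed in line~6 is $O(\ell^{18}/\sqrt d\,)\,2^d\opt$.
\end{lemma}

\begin{proof}
Again it suffices to count regular cells. Call a group $(\lambda,i,F)$ \emph{sound} if $F$ contains
a clean cell and is contained in the block of an optimal cube $A$ with
$\dist(\lambda,v(A))\le4\rho$.

Let $u$ be a regular cell with optimal cube $A$. By~\eqref{eq:anchor}, $\lambda(u)$ and $v(A)$
differ in fewer than $\kappa$ coordinates. So they agree on $J_{\sigma(u),i}$ for some $i$, and the
group of $u$ at that level is sound. If $u$ is closed in line~6, it was advanced out of this group.
A group advances cells only through collisions and the resulting debts, at most $R+2$ cells per
collision. It remains to count collisions in sound groups.

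In such a collision, one of the two points, say $q$ with cell $u'$, is assigned to an optimal cube
$B\ne A$. There are two cases.
\begin{itemize}\itemsep0pt
\item $\dist(\lambda,v(B))>8\rho$. Since $q$ passed lines~3 and~5, we have
\[
x^q(u',v(B),2\rho)\le x^q(u')-x^q(u',\lambda,6\rho)<1-\eps .
\]
So $q$ is surprising, and it is registered.
\item $\dist(\lambda,v(B))\le8\rho$. Then $(A,i,u')$ is fragile, because $F=F_i(v(A),u')$ contains
a clean cell.
\end{itemize}
By Lemma~\ref{lem:book}(c), a point accounts for at most $\kappa$ collisions and a fragile triple
for at most one. By Lemmas~\ref{lem:weights} and~\ref{lem:fragile}, there are
$O(\ell^{18}/d)\,2^d\opt$ collisions in sound groups. Multiply by $R+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The algorithm uses three kinds of clusters.

\emph{Clusters of templates.} Their number is negligible, by Lemma~\ref{lem:easy}.

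\emph{Clusters of groups.} If a group with anchor $\lambda$ is used, then some point $p$ had
$x^p(u,\lambda,6\rho)>1-\eps>1/2$. The initial weights sum to $1/2$, so a block within distance
$6\rho$ of $\lambda$ has been promoted. Hence $\lambda$ is within distance $7\rho$ of the label of a
batch. A region therefore uses
\[
\lesssim D^6k\,(2d+1)^{7\rho}\,\kappa\,2^{d-r}\le2^dk/D
\]
groups, which is negligible. Every nonempty cluster of a group, other than its first, is preceded
by the payment of a debt, that is, by $R$ advancements. At most $2^d\opt$ cells contain input
points, and each is advanced at most $\kappa$ times. So there are at most
$\kappa2^d\opt/R=O(\ell^4/\sqrt d\,)\,2^d\opt$ further clusters.

\emph{Private clusters.} By Lemmas~\ref{lem:line5} and~\ref{lem:line6}, lines~5 and~6 close
$O(\ell^{18}/\sqrt d\,)\,2^d\opt$ clean cells. Let $n_1$ be the number of cells closed in line~3,
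and $n_2$ the number of cells with $m(u)\ge2$ closed in lines~5 and~6. By Lemma~\ref{lem:weights},
\[
2^d\opt=\sum_um(u)\ge(1-\eta)(2-2\eps)\,n_1+2n_2-2^d\opt/d^2 .
\]
Hence $n_1+n_2\le(1+O(1/d))\,2^{d-1}\opt$.

Adding the three contributions gives
$\alg\le\bigl(1+O(\ell^{18}/\sqrt d\,)\bigr)\,2^{d-1}\opt$.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

Theorems~\ref{thm:lower} and~\ref{thm:upper} show that the optimal competitive ratio of online
\textsc{Unit Clustering} in $\RR^d$ is $(1+o(1))\,2^{d-1}$. In particular, randomization improves
it by at most a factor $1+o(1)$. Our results do not determine the exact ratio for any fixed $d$.
The algorithm beats the bound $\frac56\cdot2^d$ only when $d$ is very large, and we have not tried
to optimize its error term or its running time. We end with two questions.

\begin{question}
How does the difference between the optimal competitive ratio and $2^{d-1}$ grow with $d$? Is it
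$O(c^d)$ for some $c<2$?
\end{question}

\begin{question}
Is there a simple algorithm with competitive ratio $(1+o(1))\,2^{d-1}$ whose running time per point
is polynomial in $d$ and in the number of points seen so far?
\end{question}

\end{document}
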